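# Lebesgue integration on all real closed fields: existence, uniqueness, and an o-minimal obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaiser constructed Lebesgue integration with values in a polynomial ring for real closed fields containing $\mathbb R$ with archimedean value group, and later for models of $T_{\rm an}$ of finite archimedean rank. We remove all restrictions on the value group and the residue field. On models of $T_{\rm an}$ our integral involves no choices, and every additive, multiplicative, normalized, invariant volume factors uniquely through it. No such theory exists for general o-minimal fields: in a suitable o-minimal expansion of the field of Puiseux series, the unit square can be cut into five definable pieces and reassembled, by definable area-preserving maps, into a strictly larger rectangle.

## 1. Introduction

### Previous results

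Let $F\supseteq\mathbb R$ be a real closed field with archimedean value group $\Gamma$. Kaiser [K1] constructed a semialgebraic Lebesgue measure and integral on $F$ with values in $\mathbb R((t^\Gamma))[X]$. It depends on a section of the valuation, and is not unique up to isomorphism when $\dim_{\mathbb Q}\Gamma>1$.

The strongest extension I know is [K2]. It treats models $R$ of $T_{\rm an}=\mathrm{Th}(\mathbb R_{\rm an})$ whose value group has finite archimedean rank $l$, with values in $R[X_1,\dots,X_l]$. It too depends on a choice of logarithm, which is unique up to equivalence only when the archimedean and rational ranks agree. These uniqueness statements compare outputs of the given construction, not all possible measures.

As [K1] observes, embedding the field in an ultrapower of $\mathbb R$ always gives some measure, but with no control of its values. For general o-minimal fields, there are real-valued measures that ignore infinitesimals [BO] and semiring-valued measures [MS].

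### New results

Let $R$ be any model of $T_{\rm an}$. Outside Theorem C and §6, *definable* means definable in $R$ with parameters. A definable set is *small* if it has empty interior. Put
$$U(R)=\{x:1/N<x<N\text{ for some }N\in\mathbb N\}.$$
The restricted logarithms give an isomorphism $\log$ from $U(R)$ onto the additive group of finite elements of $R$.

A *logarithm* with values in a commutative $R$-algebra $A$ is a homomorphism $\ell:R_{>0}\to(A,+)$ extending $\log$. If $A$ is an ordered field extension of $R$, call $\ell$ *ordered* if $0<\ell(x)<x$ for all infinite $x>0$.

Choose $(e_i)_{i\in I}$ representing a $\mathbb Q$-basis of the value group $R_{>0}/U(R)$, and set
$$\Lambda=\Lambda(R)=R[L_i:i\in I],\qquad \operatorname{Log}\Big(u\prod e_i^{q_i}\Big)=\log u+\sum q_iL_i\quad(u\in U(R)).$$
Every logarithm is $\theta\circ\operatorname{Log}$ for a unique $R$-algebra map $\theta$. Hence $(\Lambda,\operatorname{Log})$ is independent of the $e_i$ up to unique isomorphism, and is functorial in $R$.

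A *realization* is a model $S$ of $T_{\rm an,exp}$ having $R$ as a $T_{\rm an}$-submodel. Its logarithm gives a map $\mathrm{ev}_S:\Lambda\to S$. Write $z\ge0$ if $\mathrm{ev}_S(z)\ge0$ for all $S$. This is a partial ring order, and it extends to a total one (Lemma 2). Limits in $\Lambda$ are defined using tolerances $\varepsilon\in R_{>0}$.

A function $R^n\to\Lambda$ is *constructible* if it is a polynomial in definable functions and functions $\operatorname{Log}h$ with $h>0$ definable.

**Theorem A (existence).** Every model $R$ of $T_{\rm an}$ has a notion of integrability and a $\Lambda$-linear, $\Lambda$-valued integral for constructible functions. Both are independent of choices and compatible with embeddings of models. For definable $X$, put $\lambda(X)=\int 1_X$ if $1_X$ is integrable, and $\lambda(X)=\infty$ otherwise.

1. The measure $\lambda$ is finitely additive, monotone, finite on bounded sets, and multiplicative on sets of finite measure. It vanishes exactly on small sets, and $\lambda([0,a])=a$. Integrable definable functions $f\ge0$ have $\int f\ge0$.
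2. *Transformation formula.* For a definable $C^1$-diffeomorphism $\varphi:X\to Y$ of open sets, $\int_Yf=\int_X(f\circ\varphi)|\det D\varphi|$. Either side exists if the other does.
3. *Fubini.* If $f(x,y)$ is integrable, there is an integrable constructible $g$ with $g(x)=\int f(x,y)\,dy$ off a small set, and $\int g=\int f$.
4. *Fundamental theorem.* If $f$ is definable and continuous on an open interval containing $c$, then $\int_c^xf$ is a constructible antiderivative of $f$. Any two constructible antiderivatives differ by a constant.
5. *Dominated convergence.* Let $(f_s)$ be a definable family with $|f_s|\le h$ for $s\ge s_0$, where $h$ is definable and integrable. Then $f_\infty=\lim_{s\to\infty}f_s$ is integrable, and $\int|f_s-f_\infty|\le s^{-r}$ for some rational $r>0$ and all large $s\in R$.
6. *Range.* The finite measures of definable subsets of $R^n$ span over $R$ exactly the polynomials of degree at most $n-1$.

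**Corollary.** Every real closed field $F$, with arbitrary value group $\Gamma$ and not necessarily containing $\mathbb R$, has a semialgebraic Lebesgue measure and integral with values in $\mathbb R((t^\Gamma))[L_i:i\in I]$, where $|I|=\dim_{\mathbb Q}\Gamma$. They are obtained from Theorem A through an embedding $F\to\mathbb R((t^\Gamma))$ inducing the identity on $\Gamma$. In the setting of [K1], all such embeddings over $\mathbb R$ give isomorphic measures.

Kaiser's non-isomorphic measures are thus images of a single measure under different maps $\mathrm{ev}_S$.

Write $X\sim Y$ if, after removing small sets, there is a definable $C^1$-diffeomorphism between them with Jacobian $\pm1$. A *volume* with values in a commutative $R$-algebra $A$ is a finitely additive function $\mu$ on the definable sets of finite measure, in all dimensions, such that
$$X\sim Y\Rightarrow\mu(X)=\mu(Y),\qquad \mu(X\times Y)=\mu(X)\mu(Y),\qquad \mu([0,a])=a\quad(a\ge0).$$
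No positivity, continuity or Fubini property is assumed.

**Theorem B (uniqueness and classification).**

1. Every volume is $\theta\circ\lambda$ for a unique $R$-algebra map $\theta:\Lambda\to A$. Thus volumes correspond bijectively to logarithms.
2. If $A$ is an ordered field extension of $R$, a volume is nonnegative if and only if its logarithm is ordered.
3. Sets $X,Y\subseteq R^n$ of finite measure satisfy $\lambda(X)=\lambda(Y)$ if and only if $(X\times[0,1]^k)\sqcup Z\sim(Y\times[0,1]^k)\sqcup Z$ for some $k$ and some definable $Z$ of finite measure.

Part 3 solves a stable form of Hilbert's third problem over $R$: there are no invariants besides $\lambda$.

**Theorem C (obstruction).** The field $\mathbb P$ of real Puiseux series in $t$ has an o-minimal expansion that defines a bijection
$$[0,1)\times[0,1)\longrightarrow[0,1)\times[0,1+t)$$
which, on each of five definable pieces, has the form $(x,y)\mapsto(x+c,\,y+\psi(x))$ with $\psi$ definable and $C^\infty$.

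In this structure, every group-valued, finitely additive, invariant measure on bounded definable sets gives area $0$ to $[0,1)\times[0,t)$. So Theorem A cannot be extended to all o-minimal fields, whatever ring of values is allowed.

Other failures of transfer from $\mathbb R$ to o-minimal fields were found in [HP]. Theorem C does not decide the question in [HPP] about real-valued measures normalized on a single set.

## 2. Quoted results

We use basic o-minimality [vdD] freely. "Subanalytic" means definable in $\mathbb R_{\rm an}$. This structure has analytic cell decomposition.

**(F1)** [DMM] The theory $T_{\rm an}$ is model complete. The fields $\mathbb P$ and $\mathbb R((t^\Gamma))$, for divisible $\Gamma$, are models of it under Taylor expansion. The theory $T_{\rm an,exp}$ is o-minimal. It is axiomatized over $T_{\rm an}$ by saying that $\exp$ is an increasing isomorphism from the additive group onto the positive multiplicative group, extends the restricted exponential, and satisfies $\exp x>x^n$ for $x>n^2$.

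**(F2)** [CLR, CM1, CM2] For a real constructible function $E(b,x)$ there are constructible $Z_E(b)$ and $J_E(b)$ such that $E(b,\cdot)$ is integrable exactly when $Z_E(b)=0$, and then its integral is $J_E(b)$. If $E$ is subanalytic, so is the set of these $b$.

**(F3)** [CM1, Proposition 1.5] Let $E(b,s)$ be constructible and tend to $0$ as $s\to\infty$, for every $b$ in a subanalytic set. Then there are $r>0$ and a subanalytic $g$ such that $|E(b,s)|\le s^{-r}$ for these $b$ and all $s>g(b)$.

**(F4)** [LR1; see CM1, §2] Let $f(x,y)$ be subanalytic, with $y$ a single variable. There is a finite subanalytic partition such that each piece is either a graph over $x$ or a set on which
$$f=A(x)Y^q\,V(\phi(x),w_1,w_2),$$
$$Y=|y-\vartheta(x)|>0,\qquad w_1=a(x)Y^{1/p},\qquad w_2=b(x)Y^{-1/p}.$$
Here $q\in\mathbb Q$, $p\in\mathbb N$, and $A,\vartheta,a,b$ and the tuple $\phi$ are subanalytic. The map $(\phi,w_1,w_2)$ is bounded, and $V$ is analytic and nowhere zero near the closure of its image.

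**(F5)** [Ga] Expand the real ordered field, with constants, by the restrictions to compact intervals of a family of analytic functions closed under differentiation. The resulting structure is model complete.

## 3. Logarithms and realizations

The first lemma extends [K2, Theorem 3.2] to all models and all ordered logarithms.

**Lemma 1.** If $\ell:R_{>0}\to A$ is an ordered logarithm, then the ordered field $A$ embeds over $R$ in a realization whose logarithm extends $\ell$.

*Proof.* A *partial logarithm* on $S\models T_{\rm an}$ is a homomorphism $\ell:B\to S$ extending $\log$, where $U(S)\subseteq B\subseteq S_{>0}$ is a divisible group and $0<\ell(g)<g$ for infinite $g\in B$.

For such $g$, considering $g/N$ shows that $\ell(g)$ is infinite. The map $\ell$ is strictly increasing. Considering $g^{1/(n+1)}$ gives
$$\ell(g)<w^{1/n}\quad\text{whenever } g\in B,\ g\le w,\ w\text{ is infinite},\ n\in\mathbb N.\tag{1}$$
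In any elementary extension $S'$, the rule $\ell(ug)=\log u+\ell(g)$ defines a partial logarithm on $U(S')B$.

Call $(y,z)\in S'_{>0}\times S'$ *admissible* if, for each $g\in B$, one of the following holds for all $n$:

- $y/g$ is infinite and $0<z-\ell(g)<(y/g)^{1/n}$;
- $g/y$ is infinite and $0<\ell(g)-z<(g/y)^{1/n}$.

Replacing $g$ by $N^{\pm1}g$ shows that these differences are infinite. Hence setting $\ell(y)=z$ gives a partial logarithm on $U(S')By^{\mathbb Q}$.

*Every $y\in S_{>0}\setminus B$ belongs to an admissible pair.* For $g<y<g'$ in $B$, the requirements put $z$ in the intervals
$$\big(\ell(g),\,\ell(g)+(y/g)^{1/n}\big),\qquad \big(\ell(g')-(g'/y)^{1/n},\,\ell(g')\big).$$
By monotonicity and (1), every left endpoint is below every right endpoint. For the comparison involving both error terms, use $g'/g\le\max(g'/y,y/g)^2$. Compactness supplies $z$.

*Every $z\in S\setminus\ell(B)$ belongs to an admissible pair.* All $|z-\ell(g)|$ are infinite, since $\ell(B)$ contains the finite elements. We need $y>0$ with
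$$y>g(z-\ell(g))^n\ \text{ if }\ell(g)<z,\qquad y<g'(\ell(g')-z)^{-m}\ \text{ if }\ell(g')>z.$$
These requirements are consistent, since (1) gives
$$(z-\ell(g))^n(\ell(g')-z)^m\le\ell(g'/g)^{n+m}<g'/g.$$

By quantifier elimination for real closed fields, $A$ embeds over $R$ in an elementary extension of $R$. Start there with the given $\ell$, and apply the two extension steps along an elementary chain. This produces a model $S$ with a bijective partial logarithm $S_{>0}\to S$. Its inverse satisfies the axioms in (F1): the growth axiom follows from (1) at infinite arguments and from $T_{\rm an}$ at finite ones. ∎

**Lemma 2.** If $0\ne z\in\Lambda$, there are a realization $S$ and $\varepsilon\in R_{>0}$ with $|\mathrm{ev}_S(z)|\ge\varepsilon$. Moreover, some $\mathrm{ev}_S$ is injective.

*Proof.* Since $T_{\rm an}$ is complete, $R$ embeds in a sufficiently saturated model $S_0$ of $T_{\rm an,exp}$. Let $c_i$ be finite elements of an ordered field extension of $S_0$. The substitution $L_i\mapsto\log_{S_0}e_i+c_i$ defines an ordered logarithm, so by Lemma 1 it is some $\mathrm{ev}_S$.

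Let $aL^\alpha$ be a nonzero term of $z$ of maximal total degree. The iterated finite difference $\Delta^\alpha z$ is the constant $\alpha!\,a$. Therefore some choice of integers $c_i$ gives $|\mathrm{ev}_S(z)|\ge2^{-|\alpha|}|a|$.

For injectivity, take the $c_i$ infinitesimal and algebraically independent over $S_0$. ∎

Thus the order on $\Lambda$ is antisymmetric and extends to a total order, and limits are unique.

Every constructible $f$ can be written as $E(a,\cdot)$, where $a$ is a tuple from $R$ and $E(b,x)$ is a real constructible expression, evaluated using $\operatorname{Log}$. Evaluating it in a realization $S$ gives a function $f_S:S^n\to S$. The next lemma generalizes [K1, Theorem 4.18].

**Lemma 3.** The function $f_S$ depends only on $f$ and $S$.

*Proof.* It suffices to show that $f=0$ implies $f_S=0$. Decompose the real $(b,x)$-space into analytic cells on which all ingredients of $E$ are analytic. Fix a cell $C$. One coordinate projection $\pi$ maps all its nonempty fibres $C_b$ isomorphically onto connected open subsets of $\mathbb R^d$.

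By the identity theorem, if $\pi\{x\in C_b:E(b,x)=0\}$ has interior, then $E(b,\cdot)$ vanishes on $C_b$. This first-order statement also holds in $S$.

If $C_a$ is nonempty, the projected zero set at $b=a$ contains $\pi(C_a(R))$, hence a product of $d$ infinite sets. In an o-minimal structure, a definable subset of $S^d$ with empty interior contains no such product. Indeed, only finitely many of its fibres over the first coordinate have interior, so induction on $d$ applies. Therefore $f_S=0$ on $C_a(S)$. ∎

## 4. The integral

We apply Kaiser's transfer construction in all realizations simultaneously.

By (F2), integrability of $E(b,\cdot)$ and the value of its integral are first-order in $b$, so they make sense in every realization $S$. They depend only on the function $E(b,\cdot)$ on $S^n$, since this is true over $\mathbb R$.

Call $f$ *integrable* if every $f_S$ is integrable. In that case define $\int f$ as the element of $\Lambda$ satisfying
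$$\mathrm{ev}_S\Big(\int f\Big)=\int f_S\qquad\text{for all realizations }S.$$
It exists because $J_E(a)$ has this property, and it is unique by Lemma 2. By Lemma 3 the definition involves no choices.

Integrability is equivalent to $Z_E(a)=0$ in $\Lambda$. An embedding $R\to R'$ induces an injection $\Lambda(R)\to\Lambda(R')$ respecting $Z_E(a)$ and $J_E(a)$. This proves compatibility with embeddings.

**Proof of Theorem A(1)–(5).** Linearity, (1) and (2) transfer from $\mathbb R$ to every $S$, and therefore hold in $\Lambda$. For strict positivity, note that a set with interior contains a box.

(3) Write $f=E(a,\cdot,\cdot)$. Apply (F2) to integration in $y$, obtaining $Z(b,x)$ and $J(b,x)$, and put $g=J(a,\cdot)$. The real Fubini theorem transfers. In every $S$, the function $Z(a,\cdot)$ vanishes on a dense set, $g_S$ is integrable, and $\int g_S=\int f_S$.

The ingredients of $Z(a,\cdot)$ are continuous off a closed small set defined over $R$. Off that set $Z(a,\cdot)$ vanishes in every $S$, so there $f(x,\cdot)$ is integrable with integral $g(x)$.

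(4) The function $\int_c^xf$ is constructible by (F2). Its derivative is $f$, because monotonicity gives
$$\Big|\int_x^yf-(y-x)f(x)\Big|\le|y-x|\sup_{[x,y]}|f-f(x)|.$$

Now let $H$ be constructible with $H'=0$. Off a finite set, its ingredients are $C^1$. Near a point $x$ outside that set,
$$\operatorname{Log}h(y)=\operatorname{Log}h(x)+\log\big(h(y)/h(x)\big),$$
so $H$ is locally a $\Lambda$-linear combination of definable $C^1$ functions. Every element of $\Lambda$ is bounded by an element of $R$, so $H'$ is the formal derivative of the expression for $H$.

By Lemma 3, $(H_S)'=0$ on each remaining interval. Thus $H_S$ is constant there for every $S$, and so is $H$. Continuity joins the constants.

(5) Put $(f_s),h,s_0$ in a real subanalytic family with parameter $b$. By (F2), the hypotheses define a subanalytic set of parameters. For these, $\int|f_{b,s}-f_{b,\infty}|$ is constructible for $s\ge s_0$ and tends to $0$. Apply (F3), with $r$ rational, and transfer. The threshold $g(a)$ lies in $R$ because $g$ is subanalytic. ∎

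**Proof of the Corollary.** The field $F$ embeds in $R=\mathbb R((t^\Gamma))$, inducing the identity on $\Gamma$ [Ka, PC]. Extend semialgebraic sets and functions to $R$ and apply Theorem A. Since $F$ is cofinal in $R$, the resulting limit formulas remain true when variables and tolerances range over $F$.

If $F\supseteq\mathbb R$, two such embeddings over $\mathbb R$ differ by a valuation-preserving automorphism $\kappa$ of $R$ [Ka, Theorem 5], which fixes $\mathbb R$. If $\Gamma$ is archimedean, Taylor series at infinitesimal arguments converge in the valuation topology. Hence $\kappa$ preserves restricted analytic functions, and the induced automorphism of $\Lambda$ carries one measure to the other. ∎

## 5. Uniqueness

The next lemma uses the Laurent splitting of Lion and Rolin [LR2]. The bound in it keeps all later terms integrable.

**Lemma 4.** Let $f:R^m\times R\to R$ be definable. Up to a small set, its domain is a finite disjoint union of open definable sets on each of which
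$$f=\frac{\rho(x)}{|y-\vartheta(x)|}+\partial_y\Phi,\qquad \frac{|\rho(x)|}{|y-\vartheta(x)|}\le N|f|.$$
Here $\rho,\vartheta,\Phi$ are definable, $N\in\mathbb N$, and $y-\vartheta(x)$ has constant nonzero sign.

*Proof.* Treat the parameters as further $x$-variables and work over $\mathbb R$. It suffices to obtain the formulas at points interior to the vertical fibres of the pieces; we then transfer and take interiors.

Apply (F4) and fix the sign of $y-\vartheta$. By compactness, we can partition further so that $(\phi,w_1,w_2)$ stays in a neighbourhood of a point $(z_0,z_1,z_2)$, as small as required below.

If $z_1\ne0$, use $w_2=ab/w_1$ to write
$$f=A_1(x)\,W(\phi,ab,w_1)\,\partial_yw_1,\qquad W(u,c,w)=|w|^{p(q+1)-1}V(u,w,c/w).$$
Near $(z_0,z_1z_2,z_1)$, the function $W$ has a restricted analytic primitive in $w$. So we may take $\rho=0$. The case $z_2\ne0$ is symmetric.

If $z_1=z_2=0$, expand $V=\sum V_{ij}(\phi)w_1^iw_2^j$, with absolute convergence on a larger polydisc. Put $\kappa_{ij}=q+1+(i-j)/p$ and
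$$\rho=AY^{q+1}\sum_{\kappa_{ij}=0}V_{ij}w_1^iw_2^j,\qquad \Phi=\pm AY^{q+1}\sum_{\kappa_{ij}\ne0}\frac{V_{ij}w_1^iw_2^j}{\kappa_{ij}},$$
where the sign is that of $y-\vartheta$. The nonzero $\kappa_{ij}$ are bounded away from $0$, so both series are restricted analytic functions of $(\phi,w_1,w_2)$. The function $\rho$ is independent of $y$. Termwise differentiation gives the identity. The bound holds because $|V|$ is bounded away from $0$. ∎

For $f\ge0$ write $\operatorname{Sub}f=\{(x,s):0<s<f(x)\}$.

**Proposition 5.** For $0\le k\le n$, let $D_k$ be an $R$-linear map from the integrable definable functions on $R^k$ to a fixed $R$-vector space. Assume $D_0=0$ and, for $k\ge1$:

- (a) $D_k$ kills functions supported on small sets and obeys the transformation formula;
- (b) $D_k(1_{\operatorname{Sub}f})=D_{k-1}(f)$ for integrable $f\ge0$;
- (c) $D_k\big(1_B/(y_1\cdots y_k)\big)=0$ for every box $B=\prod(a_i,b_i)$ with $0<a_i<b_i$.

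Then $D_n=0$.

*Proof.* By induction assume $D_{n-1}=0$.

**Step 1: derivatives.** An open cell of finite measure can be sheared onto a subgraph. Hence (a) and (b) give $D_n(1_Y)=0$ for every $Y$ of finite measure.

Now let $1_X\,\partial\Phi/\partial y_i$ be integrable, with $X$ and $\Phi$ definable. Decompose $X$ into cells, taking $y_i$ as the last variable, so that on each open cell $\Phi$ is $C^1$ and $\partial_i\Phi$ has constant sign. Where the sign is nonzero, replacing $y_i$ by $\Phi$ is a diffeomorphism onto a set $Y$. That cell contributes $\pm D_n(1_Y)=0$. Thus $D_n(1_X\,\partial_i\Phi)=0$.

**Step 2: reduction to $dy/y$.** Consider an integrable function of the form
$$1_X(y)\,\frac{c(y_1,\dots,y_k)}{y_{k+1}\cdots y_n},\qquad X\subseteq R^k\times R_{>0}^{n-k}.$$
Every integrable definable function has this form with $k=n$. Apply Lemma 4 to $c$ in the variable $y_k$. On each piece, the bound makes both resulting terms integrable. Step 1 kills the derivative term. The substitution $y_k\mapsto|y_k-\vartheta|$ puts the other term in the same form, with $k-1$ in place of $k$.

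It therefore suffices to show that
$$\nu(X):=D_n\big(1_X/(y_1\cdots y_n)\big)$$
vanishes whenever $X\subseteq R_{>0}^n$ and this function is integrable.

**Step 3: reduction to polytopes.** A *monomial* is a function $m(y)=cy^\alpha$ with $c\in R_{>0}$ and $\alpha\in\mathbb Q^n$. A *polyhedral set* is a Boolean combination of sets $\{m>1\}$. A *slab* is a set $\{1/N\le m\le N\}$ with $\alpha\ne0$ and $N\in\mathbb N$.

On a slab, $\log m$ is definable. If $\alpha_i\ne0$, then
$$\frac1{y_1\cdots y_n}=\partial_i\,\frac{\log m}{\alpha_i\prod_{j\ne i}y_j}.$$
By Step 1, $\nu$ vanishes on the subsets of slabs where it is defined.

Let $a$ be a positive $n$-tuple in an elementary extension, lying in no slab. We claim that its type over $R$ is determined by the polyhedral sets containing it.

Let $R_i$ be the definable closure of $R\cup\{a_1,\dots,a_i\}$. Inductively, every positive element of $R_i$ is a monomial in $a_1,\dots,a_i$ times an element of $U(R_i)$. Indeed, the valuation of $a_i$ is not that of any element of $R_{i-1}$. So for $\vartheta\in R_{i-1}$, the element $a_i-\vartheta$ has the valuation of $a_i$ or of $\vartheta$, and (F4) gives the induction step.

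For each monomial $m$, the ratio $a_i/m(a_1,\dots,a_{i-1})$ is infinite or infinitesimal. Monomial inequalities therefore determine the cut of $a_i$ over $R_{i-1}$. By o-minimality, this proves the claim.

By compactness, $X$ agrees with a polyhedral set outside a finite union of slabs. Removing those slabs, we may assume that $X$ is polyhedral. Up to a small set, it is then a finite union of nonempty sets $\{m_1>1,\dots,m_l>1\}$.

Over $\mathbb R$, such a set of finite $dy/y$-measure becomes, in logarithmic coordinates, an open convex set of finite volume, and is thus bounded in those coordinates. By (F2) and transfer, we may assume $X\subseteq[1/c,c]^n$ for some $c\in R_{>0}$.

**Step 4: polytopes.** Write $R_{>0}$ additively, as an ordered $\mathbb Q$-vector space. Monomials become affine functions. On bounded polyhedral sets, $\nu$ is invariant under coordinate permutations and affine shears, and it vanishes on boxes and small sets. Extend it to integer combinations of indicator functions.

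Let $\langle a,b\rangle$ denote $1_{(a,b)}$ if $a\le b$ and $-1_{(b,a)}$ otherwise. For a bounded polyhedral set $C$ in $k$ variables and affine functions $h_1,\dots,h_{n-k}$ of those variables, put
$$W_k(C;h)=\nu\Big(1_C(u)\prod_{j=1}^{n-k}\langle0,h_j(u)\rangle(w_j)\Big).$$
This is symmetric in the $h_j$. By shear invariance it is additive, hence $\mathbb Q$-linear, in each $h_j$.

We prove $W_k=0$ by induction on $k$. The case $k=0$ is (c). For $k>0$, cell decomposition in ordered vector spaces reduces us to
$$C=\{u'\in C',\ a(u')<u_k<b(u')\}$$
with $a,b$ affine. By multilinearity, assume that $h_1=\dots=h_r=u_k$ and that the remaining tuple $h'$ depends only on $u'$.

Off small sets, $\langle a,b\rangle=\langle0,b\rangle-\langle0,a\rangle$. Split the oriented cube with side $\langle0,b\rangle$ in the variables $u_k,w_1,\dots,w_r$ according to which coordinate has the largest absolute value. This gives $r+1$ permuted copies of $\langle0,b\rangle(u_k)\prod_{j\le r}\langle0,u_k\rangle(w_j)$. The same holds for $a$. Consequently
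$$(r+1)W_k(C;h)=W_{k-1}(C';b,\dots,b,h')-W_{k-1}(C';a,\dots,a,h')=0,$$
with $r+1$ repetitions of $b$ and of $a$. Finally, $\nu(X)=W_n(X)=0$. ∎

**Proof of Theorem A(6).** Apply Proposition 5 to the integral modulo polynomials of degree at most $n$. It shows that integrals of definable functions on $R^n$ have degree at most $n$. By cell decomposition, a finite measure in $R^n$ is a sum of integrals over $R^{n-1}$, so its degree is at most $n-1$.

Conversely, for $c_j>1$ the subgraph of $1/(y_1\cdots y_{n-1})$ over $\prod(1,c_j)$ has measure $\prod\operatorname{Log}c_j$. These products span the stated space. ∎

**Proof of Theorem B.** (1) Each $\theta\circ\lambda$ is a volume by Theorem A. Conversely, given a volume $\mu$, define
$$I(f)=\mu(\operatorname{Sub}f_+)-\mu(\operatorname{Sub}f_-)$$
for integrable definable $f$. Then $I(1_X)=\mu(X)$. For $f,g\ge0$, the following maps have Jacobian $\pm1$ off small sets.

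- The map $(x,s)\mapsto(x,s+f(x))$ shows $I(f+g)=I(f)+I(g)$.
- The map $(x,s,y,s')\mapsto(x,y,sg(y),s'/g(y))$ sends $\operatorname{Sub}f\times\operatorname{Sub}g$ onto $\operatorname{Sub}(f\otimes g)\times(0,1)$. Hence $I(f\otimes g)=I(f)I(g)$. Taking $g$ to be a function on $R^0$ gives $R$-linearity.
- The map $(x,s)\mapsto(\varphi(x),s/|\det D\varphi(x)|)$ gives the transformation formula.

Let $\ell(c)$ be the oriented $I$-integral of $1/y$ from $1$ to $c$. Invariance of $dy/y$ under scaling makes $\ell$ a homomorphism. For $c\in U(R)$, the definable substitution $s=\log y$ gives $\ell(c)=\log c$. Hence $\ell=\theta\circ\operatorname{Log}$ for some $\theta$.

Proposition 5 applies to $I-\theta\circ\int$, so $\mu=\theta\circ\lambda$. The map $\theta$ is unique by Theorem A(6).

(2) If $\mu\ge0$, comparison with rectangles gives $1-1/c\le\ell(c)\le c-1$ for $c>1$, so $\ell$ is ordered. If $\ell$ is ordered, Lemma 1 identifies $\theta$ with some $\mathrm{ev}_S$, so $\mu\ge0$.

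(3) Take the sets of finite measure modulo $\sim$, identifying $X$ with $X\times[0,1]$. Disjoint union and product make the classes a commutative semiring. Sums exist because $X\times[0,1]$ and $Y\times[2,3]$ are disjoint.

The map $a\mapsto[0,a]$ is a semiring homomorphism from $R_{\ge0}$. So the group completion is an $R$-algebra, and the class map is a volume. By (1), $\lambda(X)=\lambda(Y)$ forces equality of the classes in the group completion, which is the stated condition. The converse follows from additivity and invariance. ∎

## 6. An o-minimal field without area

Let $\mathcal O$ be the ring of finite elements of $\mathbb P$, and let $\mathrm{st}:\mathcal O\to\mathbb R$ be the standard part. Analytic functions on $\mathbb R$ extend to $\mathcal O$ by Taylor expansion. "Periodic" means of period $1$. Write $\Delta_af(x)=f(x+a)-f(x)$.

We construct periodic functions satisfying $\Delta_\alpha g_1+\Delta_\beta g_2=t$, an identity that integration over a period would forbid. On any sufficiently short union of intervals, a field automorphism will reduce them to ordinary analytic functions. This will give o-minimality.

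### A generic function

Generic functions were used to build o-minimal structures in [Gr, LG]. The proof below uses the Thom–Mather multijet transversality argument.

**Lemma 6.** There is a periodic analytic function $G:\mathbb R\to\mathbb R$ with $|G|<1/10$ and the following property. For every periodic function $H:\mathbb R\to\mathbb R$, not assumed continuous, some derivation $\delta$ of the field $\mathbb R$ satisfies, for all real $x$,
$$\delta(G(x))=G'(x)\,\delta x+H(x),\qquad \delta(G^{(j)}(x))=G^{(j+1)}(x)\,\delta x\quad(j\ge1).$$

*Proof.* Work in the real Banach space of bounded periodic holomorphic functions on $|\operatorname{Im}z|<1$ that are real on $\mathbb R$. For real $x_1,\dots,x_m$ distinct modulo $\mathbb Z$, put
$$\mathcal J_G(x)=\big(x_i,G(x_i),\dots,G^{(r)}(x_i)\big)_{i\le m}.$$
For a tuple $Q$ of polynomials over $\mathbb Q$, let $M_Q$ be the manifold where $Q=0$ and the gradients of its entries are independent.

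Fix compact subsets $K_1$ of the domain and $K_2$ of $M_Q$. Transversality of $\mathcal J_G$ to $M_Q$ on $K_1\cap\mathcal J_G^{-1}(K_2)$ is an open condition on $G$. It is also dense. Indeed, Hermite interpolation makes $(x,p)\mapsto\mathcal J_{G+p}(x)$ a submersion as $p$ ranges over trigonometric polynomials of a large fixed degree, so Sard's theorem applies. By Baire's theorem, choose $G$ of norm less than $1/10$ with $\mathcal J_G$ transverse to $M_Q$ for all $m,r,Q$.

We claim that the Kähler differentials
$$\omega_{x,j}=d\big(G^{(j)}(x)\big)-G^{(j+1)}(x)\,dx\in\Omega_{\mathbb R/\mathbb Q}\qquad(x\in[0,1),\ j\ge0)$$
are linearly independent over $\mathbb R$. A nontrivial relation would give a nonzero covector $\xi$ at some point $z=\mathcal J_G(x)$ that annihilates the image of $D\mathcal J_G(x)$ and satisfies $\sum\xi_k\,dz_k=0$.

Choose a transcendence basis among the $z_k$. Let $Q$ consist of the minimal polynomials of the other coordinates over the field it generates, with denominators cleared. Then $z\in M_Q$. The differentials of the transcendence basis are independent, so the gradients of $Q$ at $z$ span all linear relations among the $dz_k$. Thus $\xi$ also annihilates $T_zM_Q$, contradicting transversality.

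There is therefore a linear functional on $\Omega_{\mathbb R/\mathbb Q}$ sending $\omega_{x,0}$ to $H(x)$ and the other $\omega_{x,j}$ to $0$. Its composite with $d$ is the required $\delta$. ∎

**Lemma 7.** For every periodic $H:\mathbb R\to\mathbb Q$ there is an automorphism $\sigma$ of the ordered field $\mathbb P$ that preserves standard parts and satisfies, for $x\in\mathcal O$,
$$\sigma(G(x))=G(\sigma x)+tH(\mathrm{st}\,x),\qquad \sigma(G^{(j)}(x))=G^{(j)}(\sigma x)\quad(j\ge1).$$

*Proof.* Let the derivation $\delta$ of Lemma 6 act on coefficients, and put $\sigma=\sum_k t^k\delta^k/k!$. This is an automorphism with inverse $\exp(-t\delta)$, and it preserves leading terms. For real $c$ we have $\frac d{dt}\sigma(c)=\sigma(\delta c)$.

Fix a real $x$. Put $E_0=\sigma(G(x))-tH(x)$ and $E_j=\sigma(G^{(j)}(x))$ for $j\ge1$. Since $\sigma$ fixes the rational number $H(x)$,
$$\frac{dE_j}{dt}=E_{j+1}\,\frac{d(\sigma x)}{dt}\qquad(j\ge0).$$
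The series $G^{(j)}(\sigma x)$ satisfy the same equations and have the same constant terms. Induction on the power of $t$, simultaneously for all $j$, shows that they equal $E_j$.

For general $x\in\mathcal O$, apply $\sigma$ termwise to the Taylor expansion at $\mathrm{st}\,x$. ∎

### The structure

Put $\alpha=\sqrt2-1$ and $\beta=\sqrt3-1$. Choose a $\mathbb Q$-linear map $h:\mathbb R\to\mathbb Q$ with $h(\alpha)=1$ and $h(1)=h(\beta)=0$. On $\mathcal O$ define
$$f_1=\Delta_\beta G,\qquad f_2=-\Delta_\alpha G,\qquad g_1(x)=f_1(x)+t\,h(\mathrm{st}\,x),\qquad g_2=f_2.$$
The $g_e$ are periodic and $|g_e|<1/4$. Since $h\circ\mathrm{st}$ is locally constant, they are $C^\infty$, with $g_e^{(j)}=f_e^{(j)}$ for $j\ge1$. Moreover,
$$\Delta_\alpha g_1+\Delta_\beta g_2=t.\tag{2}$$

For a finite union $K\subseteq[0,1]$ of closed intervals with rational endpoints, let $\mathcal M_K$ be the ordered field $\mathbb P$, with constants, expanded by all $g_e^{(j)}|_{K(\mathbb P)}$. These functions are extended by zero. Put $\mathcal M=\mathcal M_{[0,1]}$.

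**Lemma 8.** For every $m$ there is $N$ with the following property. If $K$ is a union of at most $m$ intervals $[i/N,(i+1)/N]$, then $\mathcal M_K$ is o-minimal and its definable sets are existentially definable.

*Proof.* In $\mathbb R/\mathbb Z$, put $K'=K\cup(K+\alpha)\cup(K+\beta)$. Its components have length at most $3m/N$. Form a graph whose vertices are these components. For each of the given intervals $J$, join the component containing $J$ to those containing $J+\alpha$ and $J+\beta$, by directed edges labelled $(1,0)$ and $(0,1)$ respectively.

Suppose a cycle without repeated edges has signed label sum $(p,q)$. Then $|p|+|q|\le2m$, and $p\alpha+q\beta$ is within $6m^2/N$ of an integer. Since $1,\alpha,\beta$ are independent over $\mathbb Q$, this forces $(p,q)=0$ once $N$ is large in terms of $m$.

Hence there is a map $(k,l):K'\to\mathbb Z^2$, constant on components, such that on $K$
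$$\Delta_\alpha(k,l)=(1,0),\qquad\Delta_\beta(k,l)=(0,1).$$
Put $H=l\cdot(h-k)$ on $K'$ and $H=0$ elsewhere. Then $\Delta_\alpha H=0$ and $\Delta_\beta H=h-k$ on $K$.

Take $\sigma$ from Lemma 7. It fixes the real algebraic numbers, so it fixes $\alpha$ and $\beta$ and preserves $K(\mathbb P)$. On that set,
$$\sigma f_1\sigma^{-1}=g_1-t\,(k\circ\mathrm{st}),\qquad\sigma f_2\sigma^{-1}=g_2,\qquad\sigma f_e^{(j)}\sigma^{-1}=g_e^{(j)}\quad(j\ge1).$$
The function $t\,(k\circ\mathrm{st})$ is constant on each of the given intervals, hence semialgebraic. So $\sigma$ carries the definable and existentially definable sets of $(\mathbb P,(f_e^{(j)}|_K))$ onto those of $\mathcal M_K$.

The former structure is a reduct of a model of $T_{\rm an}$ and an elementary extension of its real counterpart. It is therefore o-minimal, and it is model complete by (F5). ∎

**Lemma 9.** The structure $\mathcal M$ is o-minimal.

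*Proof.* Unnesting terms and applying Tarski's theorem puts any existentially definable set in the form
$$X=\Big\{x:\exists u\in[0,1]^m\ \ \big(x,u,(g_e^{(j)}(u_i))_{e\le2,\ i\le m,\ j\le r}\big)\in Z\Big\},$$
with $Z$ semialgebraic. Take $N$ from Lemma 8, and split according to which interval of length $1/N$ contains each $u_i$. This writes $X$ as a finite union of sets $X_s$, each definable in a structure $\mathcal M_{K_s}$ to which Lemma 8 applies.

The complement of $X_s$ is existentially definable in $\mathcal M_{K_s}$, and hence in $\mathcal M$. The complement of $X$ is a finite intersection of these sets, so it too is existentially definable.

Thus every definable set of $\mathcal M$ is existentially definable, and has a decomposition as above. If $X\subseteq\mathbb P$, each $X_s$ is a finite union of points and intervals, and so is $X$. ∎

**Proof of Theorem C.** Put $u_e=1/4+g_e$, so that $0<u_e<1/2$. By periodicity, these functions are definable in $\mathcal M$ on any interval with integer endpoints. Cut $[0,1)^2$ into three layers and map them as follows, reducing $x'$ modulo $1$ into $[0,1)$.

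| Layer | Image of $(x,y)$ |
|---|---|
| $0\le y<u_1(x)$ | $(x',\,y)$, with $x'=x-\alpha$ |
| $u_1(x)\le y<u_1(x)+u_2(x)$ | $(x',\,y-u_1(x)+u_1(x'+\alpha))$, with $x'=x-\beta$ |
| $u_1(x)+u_2(x)\le y<1$ | $(x,\,y+t)$ |

Above a point $x'$, the first two images partition the interval
$$\big[0,\ u_1(x'+\alpha)+u_2(x'+\beta)\big).$$
By (2), its upper endpoint is $u_1(x')+u_2(x')+t$. The third image starts exactly there and ends at $1+t$. Hence the map is a bijection onto $[0,1)\times[0,1+t)$.

Cutting the first layer at $x=\alpha$ and the second at $x=\beta$ gives five pieces on which the map has the required form. ∎

**Remark.** Theorem B needs the analytic sets. Take a derivation $\delta$ of $\mathbb R$ with $\delta\pi=1$, and let $\sigma=\exp(t\delta)$ act on the coefficients of $\Lambda(\mathbb P)=\mathbb P[\operatorname{Log}t]$. On semialgebraic sets, $X\mapsto\sigma^{-1}\lambda(\sigma X)$ satisfies all the volume axioms for semialgebraic maps. Yet it gives the unit disc area $\pi-t$.
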